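# Stationary flow in corridors of arbitrary shape: shock selection and sharp convergence rates

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study the limit $\varepsilon\to0$ of the stationary pedestrian model
$$k(x)\big(\rho(1-\rho)-\varepsilon\rho'\big)=J\ \text{ on }(0,1),\qquad J=\alpha k(0)(1-\rho(0))=\beta k(1)\rho(1).\tag{1}$$
Here $k$ is the width of the corridor, $\alpha,\beta\in(0,1)$ are the entrance and exit rates, and the constant flux $J$ is unknown.

**Previous results.** Burger and Pietschmann [1] treated constant $k$. Iuorio, Jankowiak, Szmolyan and Wolfram [2, Theorem 2] treated $k\in C^1$ with $k'<0$, for $(\alpha,\beta)$ in six open regions $\mathcal G_i$. They state that the Hausdorff distance from the solution to a singular orbit is $O(\varepsilon)$ for $i=1,2,5,6$ and $O(\varepsilon^{2/3})$ for $i=3,4$.

That paper leaves open discontinuous widths, bottlenecks, and the phase boundaries $\gamma_{15},\gamma_{23}$. On these curves there is a continuum of singular orbits, and the authors ask for the position of the interior layer. Their sequel [3], the strongest result I know for (1), treats $C^2$ widths with a unique, nondegenerate, interior global minimum, in eight parameter regions.

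**What is new.**

1. We treat every piecewise continuous width and all rates. Jumps, plateaus, degenerate minima and several equally narrow bottlenecks are allowed (Theorem 1).
2. When the singular orbit is not unique, we prove a balance law for the shock positions and derive explicit selection rules (Theorem 2, Corollary 3, Theorem 4).
3. We answer the question in [2]: on $\gamma_{15}\cup\gamma_{23}$ there is no interior layer. The layer appears in an exponentially thin strip around a curve displaced by order $\varepsilon$ or $\varepsilon^{2/3}$. We compute the displacement and the position of the layer (Theorem 5).
4. We find the exact order of the Hausdorff distance, in particular for all $(\alpha,\beta)$ in the setting of [2] (Theorem 6). The exponent $2/3$ in [2] is sharp. The bound $O(\varepsilon)$ stated there needs correcting: the true order is $\varepsilon\log(1/\varepsilon)$.

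**Method and credit.** The Cole–Hopf transformation turns (1) into a ground-state problem in which the entrance, the exit and the bottlenecks are competing wells. This transformation was used for inhomogeneous exclusion models in [4], and a flux formula analogous to that of Theorem 1 is known for such models [5].

The ideas of comparing one-well problems and of exponential sensitivity come from tunnelling theory [6, 7, 8]; for Burgers shocks see [9]. For periodic Burgers and Hamilton–Jacobi equations, selection of the flattest well is known [10, 11], as are examples of non-convergence (see [12]). The proofs below use none of these results.

## 2. Results

Throughout, $k$ is bounded below by a positive constant and is continuous on $[0,1]$ except for finitely many interior jumps. At a jump it takes the smaller one-sided limit. Positive constants independent of $\varepsilon$ are written $c,C$.

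Put $a=\alpha k(0)$, $b=\beta k(1)$ and $u=\rho-\frac12$. Then (1) becomes
$$\varepsilon u'=q-u^2,\qquad q=\tfrac14-J/k,\qquad u(0)=\tfrac12-J/a,\qquad u(1)=J/b-\tfrac12.\tag{2}$$
It has a unique solution $(u_\varepsilon,J_\varepsilon)$, by Lemma 7. We use freely the symmetry $x\mapsto1-x$, $u\mapsto-u$, $\alpha\leftrightarrow\beta$.

With $\hat\alpha=\min(\alpha,\frac12)$ and $\hat\beta=\min(\beta,\frac12)$, define the *capacity*
$$\operatorname{cap}(0)=k(0)\hat\alpha(1-\hat\alpha),\qquad \operatorname{cap}(x)=k(x)/4\quad(0<x<1),\qquad \operatorname{cap}(1)=k(1)\hat\beta(1-\hat\beta).$$
It is lower semicontinuous. Set
$$J_0=\min\operatorname{cap},\qquad W=\{\operatorname{cap}=J_0\},\qquad p=\sqrt{\tfrac14-J_0/k},\qquad d(x,y)=\Big|\int_x^yp\Big|.$$
We call $d$ the *Agmon distance*. A *gap* is a component of $[0,1]\setminus W$ with both endpoints in $W$.

In Theorems 1 and 2 and Corollary 3, the rates may depend on $\varepsilon$, provided they converge to $(\alpha,\beta)$.

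**Theorem 1 (all corridors, all rates).** We have $J_\varepsilon\to J_0$. Every sequence $\varepsilon\to0$ has a subsequence along which $u_\varepsilon\to u_0$ almost everywhere, where:

- $u_0=p$ to the left of $W$, $u_0=-p$ to the right of $W$, and $u_0=0$ a.e. on $W$;
- for each gap $(y,y')$ there is $s\in[y,y']$ such that $u_0=-p$ on $(y,s)$ and $u_0=p$ on $(s,y')$.

The convergence is locally uniform in $(0,1)\setminus W$ away from the points $s$ and the jumps of $k$.

We call $s$ the *shock* of the gap. It is an *interior layer* if $y<s<y'$. If $W$ is connected, there are no gaps and the whole family converges. In general subsequences are needed, even for smooth $k$ (Example C).

From now on, assume that $W\ne[0,1]$ has finitely many components $W_1<\dots<W_N$, called *wells*. Write $s_1,\dots,s_{N-1}$ for the shocks. On $H^1(0,1)$ define
$$A(\phi)=\int_0^1\Big(\varepsilon^2\phi'^2+\frac{\phi^2}4\Big)+\frac\varepsilon2\big(\phi(0)^2+\phi(1)^2\big),\qquad B(\phi)=\int_0^1\frac{\phi^2}k+\frac{\varepsilon\phi(0)^2}a+\frac{\varepsilon\phi(1)^2}b.$$
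A *window* for $W_i$ is a relatively open interval $I_i\subsetneq[0,1]$ that contains $W_i$ and whose closure meets no other well. Its relative boundary points are its *cuts*. The *one-well flux* is
$$J_i=J_i(\varepsilon)=\min\{A(\phi)/B(\phi):\ \phi\not\equiv0,\ \phi=0\text{ outside }I_i\}.$$

**Theorem 2 (balance law).** Along a subsequence as in Theorem 1,
$$\varepsilon\log(J_i-J_\varepsilon)\to-2r_i,$$
where $r_i$ is the Agmon distance from $W_i$ to the nearest point that is a shock or a cut of $I_i$.

**Corollary 3 (positions of the shocks).**

(a) Suppose $J_i-J_n\ge e^{-o(1)/\varepsilon}$ for all $i\ne n$. Then $W_n$ is *selected*: $u_\varepsilon\to p$ to its left and $u_\varepsilon\to-p$ to its right. Moreover $J_n-J_\varepsilon=O(e^{-c/\varepsilon})$.

(b) Let $N=2$ and $S=d(W_1,W_2)$. Take windows $[0,y)$ and $(y',1]$ that both contain the Agmon midpoint of the gap. If $J_2\ge J_1$ and $\varepsilon\log(J_2-J_1)\to-\theta\in[-\infty,0]$, then
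$$d(s_1,W_2)=\tfrac12\min(\theta,S).$$
The same holds with the two wells interchanged.

(c) For any $N\geq 2$, suppose $\varepsilon\log(J_i-\min_jJ_j)\to-\theta_i\in[-\infty,0]$. Surround each $W_i$ by the closed Agmon ball of radius $\frac12\min(\theta_i,t)$. Suppose two balls first touch at $t=t_*$. Suppose also that at $t_*$ only one pair touches, one member of this pair has $\theta_i>t_*$, and every ball lies in its window. Then the shocks are the contact point and, for each remaining ball, its endpoint facing the contact point.

**Theorem 4 (one-well fluxes).** Fix $\alpha,\beta$. Then $J_i=J_0+(\lambda_i+o(1))\varepsilon^{\nu_i}$ in each of the following cases.

- **Type I.** $W_i=\{0\}$, $\alpha<\frac12$, and $k'(0)$ exists. Then $\nu_i=1$ and $\lambda_i=\alpha^2k'(0)/(1-2\alpha)$. Symmetrically, at the exit, $\lambda_i=-\beta^2k'(1)/(1-2\beta)$.
- **Type II.** $W_i=\{y\}$, and for some $m>0$ we have $p(y\pm t)^2/t^m\to\kappa_\pm\in(0,\infty]$ as $t\downarrow0$, with at least one limit finite. (At an end there is only one side.) Then $\nu_i=2m/(m+2)$ and $\lambda_i=4J_0E$, where $E$ is the lowest eigenvalue of $-\partial_X^2+\kappa_{\operatorname{sgn}X}|X|^m$. A side with $\kappa=\infty$ is replaced by a Dirichlet condition. At an end, the condition is Dirichlet if the rate exceeds $\frac12$ and Neumann if it equals $\frac12$.
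- **Type III.** $W_i$ is an interval of length $L>0$. Then $\nu_i=2$ and $\lambda_i=4\pi^2J_0/L^2$. Replace $L$ by $2L$ if $W_i$ contains an end whose rate is $\frac12$.

Suppose all wells are of these types. Call $W_n$ *dominant* if, for all $i\ne n$ and small $\varepsilon$,
$$\lambda_i\varepsilon^{\nu_i}-\lambda_n\varepsilon^{\nu_n}\ge c\,\varepsilon^{\min(\nu_i,\nu_n)}.$$
By Corollary 3(a), a dominant well is selected. For example, a nondegenerate bottleneck has $\nu=1$ and $\lambda=\sqrt{kk''/8}$. It loses to a plateau of the same capacity, and both lose to a type I entrance of that capacity with $k'(0)<0$.

**Theorem 5 (the true coexistence curve).** Suppose there are two wells, with $W_1=\{0\}$ of type I and $W_2$ of any of the three types. Let $S=d(W_1,W_2)$. There is $\alpha^*_\varepsilon$ satisfying
$$k(0)(1-2\alpha)(\alpha_\varepsilon^*-\alpha)=\lambda_2\varepsilon^{\nu_2}-\lambda_1\varepsilon+o(\varepsilon^{\min(1,\nu_2)})$$
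with the following property. For each $\theta>0$, the entrance rate $\alpha_\varepsilon^*\pm e^{-\theta/\varepsilon}$ produces an interior layer. Its Agmon distance from $W_1$ (sign $+$) or from $W_2$ (sign $-$) is $\frac12\min(\theta,S)$.

**The question of [2].** Let $k\in C^1$ with $k'<0$. Then $W\subset\{0,1\}$, with equality exactly when $\alpha=\alpha_c(\beta)$, the root in $(0,\frac12)$ of $k(0)\alpha(1-\alpha)=\operatorname{cap}(1)$. This curve consists of $\gamma_{15}$, $\gamma_{23}$ and their common endpoint.

On it, $\lambda_1<0<\lambda_2$, so the entrance is dominant. Hence $\rho_\varepsilon\to\frac12-p$ locally uniformly on $(0,1)$, and there is no interior layer. Theorem 5 gives
$$k(0)(1-2\alpha_c)(\alpha_\varepsilon^*-\alpha_c)\sim\begin{cases}\varepsilon\Big(\dfrac{\alpha_c^2|k'(0)|}{1-2\alpha_c}+\dfrac{\beta^2|k'(1)|}{1-2\beta}\Big),&\beta<\frac12,\\[2mm] \omega\,k(1)^{1/3}\big(\varepsilon|k'(1)|/4\big)^{2/3},&\beta\ge\frac12.\end{cases}$$
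Here $-\omega$ is the first zero of the Airy function $\mathrm{Ai}$ if $\beta>\frac12$, and of $\mathrm{Ai}'$ if $\beta=\frac12$.

**Rates.** Let $k$ be continuous and let a one-point well $z$ be selected. Extend $u_0$ continuously to $[0,1]$. The *singular curve* is the graph of $u_0$ together with two vertical segments:

- at $x=0$, from $u_0(0)$ to $\sigma_0=\frac12-J_0/a$;
- at $x=1$, from $u_0(1)$ to $J_0/b-\frac12$.

Lift this curve by $j=J_0/k(x)$, and lift the graph of $u_\varepsilon$ by $j=J_\varepsilon/k(x)$. Let $D_\varepsilon$ be the Hausdorff distance between the lifts. This is the quantity estimated in [2]. Call an end of the corridor a *fold* if $p=0$ there. A fold lies in $W$ and has rate at least $\frac12$.

**Theorem 6 (sharp rates).** Fix $\alpha,\beta$. Let $k\in C^1[0,1]$ and let $W$ be finite, with a dominant well $z$. Assume that $k$ is $C^3$ with $k''>0$ near each interior well. Assume also that there is at most one fold, and that $k'\neq0$ there. Then the first applicable line of this table holds.

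| Condition | $D_\varepsilon$ |
|---|---|
| a fold other than $z$ has rate $>\frac12$ | $\asymp\varepsilon^{1/3}$ |
| there is an interior well other than $z$ | $\asymp\varepsilon^{1/2}$ |
| there is a fold | $\asymp\varepsilon^{2/3}$ |
| a vertical segment has positive length | $\asymp\varepsilon\log(1/\varepsilon)$ |
| otherwise | $O(\varepsilon)$ |

If $k\in C^1$ and $k'<0$, the hypotheses hold for every $(\alpha,\beta)$. In the notation of [2], the exact order is:

- $\varepsilon\log(1/\varepsilon)$ on $\mathcal G_1,\mathcal G_2,\mathcal G_5,\mathcal G_6$ and $\gamma_{15}$;
- $\varepsilon^{1/3}$ on $\gamma_{23}$;
- $\varepsilon^{2/3}$ on the rest of $\{\alpha\ge\alpha_c,\ \beta\ge\frac12\}$, which includes $\mathcal G_3$ and $\mathcal G_4$;
- $\varepsilon$ on $\gamma_{12}$ and $\gamma_{56}$, where the lower bound comes from $|J_\varepsilon-J_0|\asymp\varepsilon$.

For $C^3$ widths, the canard profiles of [3] satisfy $D_\varepsilon=O(\varepsilon\log(1/\varepsilon))$.

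## 3. The ground state and the proof of Theorem 1

We also write $A,B$ for the associated bilinear forms.

**Lemma 7.** Problem (2) has exactly one solution. It is given by $J_\varepsilon=\min A/B$ and $u_\varepsilon=\varepsilon\psi'/\psi$, where $\psi>0$ is a minimiser. Moreover $|u_\varepsilon|<\frac12$, and
$$J_i-J_\varepsilon=\min\Big\{\frac{\varepsilon^2\int\psi^2v'^2}{B(\psi v)}:\ v\not\equiv0,\ v=0\text{ outside }I_i\Big\}.\tag{3}$$

*Proof.* A minimiser $\psi$ exists by the compact embedding $H^1\subset C[0,1]$, and we may take $\psi\ge0$. With $J=\min A/B$, it satisfies
$$\varepsilon^2\psi''=(\tfrac14-J/k)\psi,\qquad \varepsilon\psi'(0)=(\tfrac12-J/a)\psi(0),\qquad \varepsilon\psi'(1)=(J/b-\tfrac12)\psi(1).$$
At a zero of $\psi$ we would also have $\psi'=0$, forcing $\psi\equiv0$. So $\psi>0$, and $\varepsilon\psi'/\psi$ solves (2).

Conversely, any solution $(u,J)$ of (2) gives a positive solution $\psi=\exp(\varepsilon^{-1}\int u)$ of this linear problem. Testing it with $\psi v^2$ gives
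$$A(\psi v)-JB(\psi v)=\varepsilon^2\int\psi^2v'^2.$$
Hence $J$ is the minimum, the minimiser is unique up to a factor, and (3) holds.

Finally, $J>0$ gives $u(0)<\frac12$ and $u(1)>-\frac12$. The levels $\pm\frac12$ can only be crossed downwards, so $|u|<\frac12$. ∎

We use two facts about solutions of $\varepsilon u'=q-u^2$. They follow by comparison with the functions displayed.

**(C1)** Suppose $q\ge M^2$ on an interval, with $M>0$. If $u(x_0)\ge0$, then $u(x)\ge M\tanh(M(x-x_0)/\varepsilon)$ for $x\ge x_0$ in the interval. If $u(x_0)\le0$, then $u(x)\le-M\tanh(M(x_0-x)/\varepsilon)$ for $x\le x_0$.

**(C2)** If $q\le M^2$ on $[x-t,x]$, with $M\geq0$, then $u(x)\le M+\varepsilon/t$. If $q\le M^2$ on $[x,x+t]$, then $u(x)\ge-M-\varepsilon/t$.

We also need the implication
$$0<J<\operatorname{cap}(0)\quad\Longrightarrow\quad\tfrac12-J/a>-\sqrt{\tfrac14-J/k(0)}.\tag{4}$$
To check it, write $J=k(0)r(1-r)$ with $r<\hat\alpha$. The right side is $r-\frac12$, and $J/a<1-r$.

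**Proof of Theorem 1.** *Upper bound for the flux.* Take $y\in W$. If $\operatorname{cap}(y)=k(y)/4$, use a fixed test function supported in a short interval next to $y$ on which $k\le k(y)+\eta$. It gives $\limsup A/B\le J_0+\eta/4$.

Otherwise, by symmetry, $y=0$ and $\gamma=\frac12-\alpha>0$. Use $e^{-\gamma x/\varepsilon}$ times a fixed cutoff. Then
$$\frac A\varepsilon\to\frac{(1-\alpha)^2}{2\gamma},\qquad \frac B\varepsilon\to\frac{1-\alpha}{2\gamma\alpha k(0)},$$
so $A/B\to J_0$. These test functions can be supported in any given neighbourhood of $y$.

*Lower bound for the flux.* Fix $0<J<J_0$. By (4) and its mirror image, there is a Lipschitz function $g$, vanishing away from the ends, with
$$\inf(\tfrac14-J/k-g^2)>0,\qquad g(0)<\tfrac12-J/a,\qquad g(1)>J/b-\tfrac12.$$
Integrating $\varepsilon^2\phi'^2\ge\varepsilon g(\phi^2)'-g^2\phi^2$ by parts gives
$$A-JB\ge\int\Big(\frac14-\frac Jk-g^2-\varepsilon g'\Big)\phi^2+\varepsilon\Big(\frac12-\frac Ja-g(0)\Big)\phi(0)^2+\varepsilon\Big(\frac12-\frac Jb+g(1)\Big)\phi(1)^2.$$
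This is nonnegative for small $\varepsilon$. Thus $J_\varepsilon\to J_0$, and likewise $J_i\to J_0$ for every window. In particular $q\to p^2$ uniformly.

*The profile.* By (C2), $\limsup|u_\varepsilon|\le p$ locally uniformly in $(0,1)$ away from the jumps. This settles the limit on $W$.

Pass to a subsequence along which, at each rational point, either $u_\varepsilon\ge0$ eventually or $u_\varepsilon<0$ eventually. On compact subsets of $(0,1)\setminus W$ we have $q\ge c$. By (C1), each component of this set has a threshold $s$ in its closure, with negative sign to the left of $s$ and positive sign to the right. Applying (C1) and (C2) on short intervals gives locally uniform convergence to $-p$ and $p$ respectively.

If $0\notin W$, then $p(0)>0$, and (4) gives $\lim u_\varepsilon(0)>-p(0)$. So, starting from $x=0$, we have $\varepsilon u_\varepsilon'\ge c$ as long as $u_\varepsilon\le0$. Hence $u_\varepsilon$ is positive after a distance $O(\varepsilon)$, and $u_0=p$ to the left of $W$. The right side is symmetric. ∎

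## 4. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** Normalise $\psi$ to equal $1$ at a point of $W_i$. By dominated convergence, $\varepsilon\log\psi\to\Phi$ uniformly, where $\Phi'=u_0$ and $\Phi=0$ on $W_i$.

On each side of $W_i$ that has a cut, let $y_\pm$ be the nearest shock or cut on that side. Moving away from $W_i$, we have $\Phi=-d(W_i,\cdot)$ up to $y_\pm$, and $\Phi$ then increases up to the cut. On a side without a cut, $\Phi=-d(W_i,\cdot)$ throughout. Also $r_i=\min d(W_i,y_\pm)$.

*Upper bound.* Fix $\eta>0$. On each side with a cut, choose a fixed closed interval in $I_i\setminus W_i$ on which $\Phi\le-r_i+\eta$. Let $v$ equal $1$ around $W_i$, fall linearly to $0$ across these intervals, and be locally constant elsewhere. Since $|\psi'/\psi|\le1/(2\varepsilon)$, we have $B(\psi v)\ge c\varepsilon$. So (3) gives
$$\limsup\varepsilon\log(J_i-J_\varepsilon)\le-2r_i+2\eta.$$

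*Lower bound.* For each $x\in I_i$ there is a cut $x'$ such that $\Phi(x)-\Phi(y)\le r_i$ for all $y$ between $x$ and $x'$. Indeed, if $x$ lies beyond $y_\pm$, take the cut on its own side. Otherwise $\Phi(x)\le0$, and we take the cut on a side where $r_i$ is attained. Along that path $\Phi\ge\min(\Phi(x),-r_i)$.

For admissible $v$ we have $v(x')=0$. Cauchy–Schwarz gives, uniformly in $x$,
$$\psi(x)^2v(x)^2\le\psi(x)^2\Big|\int_x^{x'}\psi^{-2}\Big|\int\psi^2v'^2\le e^{(2r_i+o(1))/\varepsilon}\int\psi^2v'^2.$$
Since $B(\psi v)\le C\sup(\psi v)^2$, formula (3) completes the proof. ∎

**Proof of Corollary 3.** It suffices to identify the shocks of an arbitrary subsequential limit.

(a) Since $J_\varepsilon\le J_n$, Theorem 2 gives $r_i=0$ for $i\ne n$. If $n>1$, then $r_1=0$ forces $s_1\in W_1$. Inductively, $s_i\in W_i$ for all $i<n$. Symmetrically, $s_{i-1}\in W_i$ for all $i>n$. This determines $u_0$ and shows that $r_n>0$.

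(b) Let $t=d(s_1,W_2)$. Each cut is more than $S/2$ from its own well. If $t>S/2$, then $r_2>S/2>r_1$, contradicting $J_2\ge J_1$. If $t<S/2$, then $r_2=t<r_1$, so $\theta=2t$. If $t=S/2$, then $r_1=r_2=S/2$, so $\theta\ge S$.

(c) Write $J_i-J_\varepsilon$ as the sum of the nonnegative terms $J_i-\min_jJ_j$ and $\min_jJ_j-J_\varepsilon$. Theorem 2 then gives $r_i=\frac12\min(\theta_i,t)$ with $t=2\max_jr_j$.

If $t<t_*$, the $N$ balls are disjoint and each avoids the cuts of its window, so each contains a shock. But there are only $N-1$ shocks. If $t>t_*$, the touching pair has $r_i+r_{i+1}>d(W_i,W_{i+1})$, which leaves no room for $s_i$. So $t=t_*$ and $s_i$ is the contact point. The induction in (a), applied to the balls, places the other shocks. ∎

**Remark.** Changing the window changes $J_i$ by $O(e^{-c/\varepsilon})$. To see this, double $k$ outside the closure of the union of the two windows. Neither value of $J_i$ changes, and $W_i$ becomes the only well. By Theorem 2, both values are exponentially close to the flux of the new corridor.

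## 5. Proofs of Theorems 4 and 5

**Proof of Theorem 4.** By the remark, we may assume that the closure of the window contains no end of the corridor outside $W_i$.

*Type I.* For later use, allow an entrance rate $\alpha_\varepsilon\to\alpha$. Put
$$\gamma=\tfrac12-\alpha_\varepsilon,\qquad K=k(0)\alpha_\varepsilon(1-\alpha_\varepsilon),\qquad \delta=J_i-K,\qquad \chi=e^{-\gamma x/\varepsilon}.$$
We know that $\delta\to0$. Let $\phi$ be the positive minimiser on the window $[0,y)$, with $\phi(0)=1$. Then
$$\varepsilon^2\phi''=(\tfrac14-J_i/k)\phi,\qquad \varepsilon\phi'(0)=-\gamma-\delta/a,\qquad \phi(y)=0.$$
Since $p\ge c$ on $[0,y]$, the function $\phi$ is convex for small $\varepsilon$. Hence $0\le\phi\le1$ and $|\phi'(y)|\le1/y$. By continuous dependence for the initial value problem, $\phi(\varepsilon X)\to e^{-(1/2-\alpha)X}$.

Integrating the derivative of $\varepsilon^2(\phi'\chi-\phi\chi')$ gives
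$$\delta\Big(\frac\varepsilon a+\int_0^y\frac{\phi\chi}k\Big)=K\int_0^y\Big(\frac1{k(0)}-\frac1k\Big)\phi\chi-\varepsilon^2\phi'(y)\chi(y).\tag{5}$$
By dominated convergence, the bracket on the left and the whole right side are, respectively,
$$\varepsilon\Big(\frac{1-\alpha}{2\gamma\alpha k(0)}+o(1)\Big)\qquad\text{and}\qquad\varepsilon^2\Big(\frac{Kk'(0)}{4\gamma^2k(0)^2}+o(1)\Big).$$
Therefore
$$J_i=k(0)\alpha_\varepsilon(1-\alpha_\varepsilon)+\frac{\alpha^2k'(0)}{1-2\alpha}\,\varepsilon+o(\varepsilon).\tag{6}$$

*Types II and III.* Put $x=y+\ell X$ with $y\in W_i$. Take $\ell=\varepsilon^{2/(m+2)}$ for type II and $\ell=1$ for type III. With $h=\varepsilon/\ell$, we have $h^2=\varepsilon^{\nu_i}$ and
$$\frac{J_i-J_0}{h^2}=\min\frac{\int(\phi_X^2+h^{-2}p^2\phi^2)\,dX+h^{-1}\sigma\phi_*^2}{\int\phi^2/k\,dX+O(h)\phi_*^2}.$$
The terms in $\phi_*$ occur only if $W_i$ contains an end. In that case $\phi_*$ is the value of $\phi$ there, and $\sigma=\frac12-\frac1{4r}\ge0$, where $r$ is the rate at that end.

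For type II, $h^{-2}p^2\to\kappa_\pm|X|^m$, locally uniformly on each side with finite $\kappa$. Also $h^{-2}p^2\ge c|X|^m$ on the window. For type III, the potential vanishes on $W_i$ and tends to infinity elsewhere.

Let $E$ be the lowest eigenvalue of the limit problem. For type III it is $\pi^2/L^2$, or $\pi^2/(2L)^2$ with a Neumann end. Compactly supported test functions for the limit problem show that the upper limit of the quotient is at most $4J_0E$.

Conversely, normalise the minimisers by $\int\phi^2dX=1$. Since $\phi_*^2\le2\|\phi_X\|_2$, the upper bound shows that the numerators are bounded. A subsequence therefore converges weakly in $H^1$ and locally uniformly. It also converges in $L^2$; for type II this uses the lower bound on the potential.

The limit vanishes where the limiting potential is infinite, and at the end if $\sigma>0$. By weak lower semicontinuity and Fatou's lemma, the numerators have lower limit at least $E$. The denominators tend to $1/(4J_0)$. ∎

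**Proof of Theorem 5.** Use the windows of Corollary 3(b). Then $J_2$ does not depend on the entrance rate, and $J_1$ depends on it continuously.

Fix $0<\tau<\min(1,\nu_2)$. By (6), $J_1-J_2$ has opposite signs at the rates $\alpha\pm\varepsilon^\tau$. Choose $\alpha_\varepsilon^*$ between them with $J_1=J_2$. Then (6) gives the stated expansion.

Let tildes refer to the rate $\tilde\alpha=\alpha_\varepsilon^*\pm e^{-\theta/\varepsilon}$. Let $\phi,\tilde\phi$ be the minimisers on the first window for $\alpha_\varepsilon^*$ and $\tilde\alpha$, both equal to $1$ at $0$. The form $A$ does not involve the rates, so
$$J_1B(\phi,\tilde\phi)=A(\phi,\tilde\phi)=\tilde J_1\tilde B(\phi,\tilde\phi).$$
Since $J_1=J_2$, this gives
$$(\tilde J_1-J_2)\,\tilde B(\phi,\tilde\phi)=\frac{\varepsilon J_2}{k(0)}\Big(\frac1{\alpha_\varepsilon^*}-\frac1{\tilde\alpha}\Big).$$
As $0\le\phi,\tilde\phi\le1$, we have $c\varepsilon\le\tilde B(\phi,\tilde\phi)\le C$. Hence $\tilde J_1-J_2=\pm e^{-(\theta+o(1))/\varepsilon}$, and Corollary 3(b) applies. ∎

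## 6. Proof of Theorem 6

Write $u=u_\varepsilon$, $w=u-u_0$, $\delta=J_\varepsilon-J_0$ and $\mu=\varepsilon+|\delta|$. A fold can be dominant only if it is the only well. So, by Theorem 4 and Corollary 3(a), either $\delta=O(\varepsilon)$, or $W=\{z\}$ is a fold and $0<\delta\asymp\varepsilon^{2/3}$.

Since $k$ is Lipschitz and $jk(x)$ is constant on each lifted curve, $D_\varepsilon$ is comparable to $|\delta|$ plus the Hausdorff distance in the $(x,u)$-plane. We estimate this planar distance piece by piece. Below, $\eta>0$ is small and fixed.

**Step 1: away from the wells and the ends.** We have
$$\varepsilon w'=-(u+u_0)w-f,\qquad f=\delta/k+\varepsilon u_0'.\tag{7}$$
On an interval where $p\ge c$ and $uu_0\ge0$, this gives
$$|w(x)|\le C\mu+|w(x_0)|e^{-c|x-x_0|/\varepsilon}.\tag{8}$$
Here $x_0$ is the left endpoint if $u_0>0$ and the right endpoint if $u_0<0$. Since $z$ is selected, it follows that $|w|\le C\mu$ on compact subsets of $(0,1)\setminus W$.

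**Step 2: the sign of $u$ near a well other than $z$.** For a well $y$, put $\ell=\varepsilon$, $\varepsilon^{2/3}$ or $\varepsilon^{1/2}$ according as $y$ is of type I, a fold, or interior. Put $h=\varepsilon/\ell$ and $X=(x-y)/\ell$. Then $\mu\le Ch^2$, and for some fixed $R_0$,
$$q\ge c^2h^2\qquad\text{for }R_0\ell\le|x-y|\le\eta.$$
Say that $u$ *points towards* $y$ at $x$ if $(x-y)u(x)\le0$.

Let $y\ne z$ be the well $W_i$, and let $R_0+2\le R\le\eta/\ell$. Suppose $u$ points towards $y$ at each of the points $y\pm R\ell$ that lies in $[0,1]$. By (C1), $\psi$ decreases away from $y$ for $R_0\le|X|\le R$, and
$$\psi(y\pm(R-1)\ell)\le Ce^{-cR}\,\psi(y\pm(R_0+1)\ell).$$
In (3), take $v=1$ for $|X|\le R-1$, falling linearly to $0$ at $|X|=R$. This gives $J_i-J_\varepsilon\le Ch^2e^{-2cR}$. Dominance gives $J_i-J_\varepsilon\ge c\varepsilon^{\nu_i}$. Hence
$$R\le C\log(1/\varepsilon)\ \text{ for type I},\qquad R\le C\ \text{ otherwise}.\tag{9}$$

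**Step 3: an end where $p>0$.** By symmetry, take $x=0$. If $z=0$, the vertical segment is trivial and $u<0$ on $[0,\eta]$ by (C1). So (8) gives $|w|\le C\mu$ there. If $z\ne0$ and $\sigma_0=p(0)$, the same bound holds, because $u>0$ and $w(0)=O(\mu)$.

In the remaining case, $z\neq0$ and the segment is nontrivial. Then $u$ is positive at some point $x_1\le C\varepsilon\log(1/\varepsilon)$. This follows from (9) if $0\in W$, and from the proof of Theorem 1 otherwise. By (C1) and (8), $|w|\le C\mu$ on $[x_2,\eta]$, where $x_2=C'\varepsilon\log(1/\varepsilon)$.

On $[0,x_2]$, the function $u$ runs from $\sigma_0+O(\mu)$ to $p(0)+O(\mu+x_2)$. At an interior extremum,
$$u=\pm\sqrt q=\pm p(0)+O(\mu+x_2).$$
The minus sign can occur only if $0\in W$, and then $\sigma_0=-p(0)$. So this part of the graph is at Hausdorff distance $O(\mu+\varepsilon\log(1/\varepsilon))$ from the segment.

For a lower bound when $\mu=O(\varepsilon)$, choose $x_*\le x_2$ at which $u$ equals the midpoint of the segment. Since $|u+u_0|\le1$, equation (7) gives
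$$|w(x_*+t)|\ge ce^{-t/\varepsilon}-C\varepsilon.$$
Take $t=\frac12\varepsilon\log(1/\varepsilon)$. The corresponding point of the graph of $u$ is at distance at least $t$ from the segment. It is at distance at least $c\sqrt\varepsilon$ from the graph of $u_0$, which is Lipschitz near $0$. Hence $D_\varepsilon\ge c\,\varepsilon\log(1/\varepsilon)$.

**Step 4: a well $y$ with $p(y)=0$.** Let $m=1$ for a fold and $m=2$ for an interior well. Near $y$,
$$p\asymp|x-y|^{m/2},\qquad |p'|\le C|x-y|^{m/2-1}.$$
Fix a large $R$ and consider the zone $R\ell\le|x-y|\le\eta$.

In this zone $uu_0\ge0$. On a side where $u_0$ points towards $y$, this follows from (C1), starting at distance $\eta$. A side where $u_0$ points away exists only if $y\ne z$, and there is only one such side. By (9), $u$ also points away there at distance $R\ell$, and (C1) propagates this sign outwards.

In the zone we also have $\varepsilon|p'|+|f|\le Ch^2$ and, for large $R$, $\varepsilon|p'|\le p^2/2$. By (7),
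$$\varepsilon(pw)'=-(u+u_0-\varepsilon p'/p)\,pw-pf.$$
The bracket has the sign of $u_0$ and modulus at least $p/2$. At the endpoints of the zone, $|pw|\le Ch^2$, by (C2) and Step 1. Integrating in the contracting direction gives
$$|w|\le Ch^2/p\le Ch\qquad\text{for }R\ell\le|x-y|\le\eta.\tag{10}$$

By (C2), $U(X)=u/h$ is locally bounded, away from $X=0$ in the case of a fold. Its subsequential limits are $C^1$ solutions of
$$U'=\kappa|X|^m-E_*-U^2$$
for a constant $E_*$. If $D_\varepsilon=o(\ell)$ along a sequence, then, since $\ell\le h$, such a limit equals the limit of $u_0/h$. Then $U^2=\kappa|X|^m$, so $U'$ is constant.

This is impossible at a fold, where $U=\pm\sqrt{\kappa|X|}$. It is also impossible at an interior well $y\ne z$, where $U=\pm\sqrt\kappa\,|X|$. In both cases $D_\varepsilon\ge c\ell$.

**Step 5: an interior well.** By (10) and (C2), $|w|\le C\sqrt\varepsilon$ near $y$. If $y=z$, we improve this to $O(\varepsilon)$.

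Since $k\in C^3$ near $z$, we have $u_0=-(x-z)G(x)$ with $G\in C^1$ and $G>0$. Hence $f=f(z)+O(\varepsilon^{3/2}|X|)$. Put
$$F(X)=\exp\int_0^X\varepsilon^{-1/2}(u+u_0)\,dY,\qquad\text{so that}\qquad (Fw)_X=-\varepsilon^{-1/2}fF.$$
Since $u+u_0=2u_0+O(\sqrt\varepsilon)$, we have $F\ge c$ on $[-1,1]$ and
$$F(Y)/F(X)\le Ce^{-c(Y^2-X^2)}\qquad\text{for }0\le X\le Y\le\eta/\ell.$$
The mirror estimate holds on the negative side.

Integrating $(Fw)_X$ over $|X|\le\eta/\ell$ shows that $\int fF\,dX$ is exponentially small. Thus $f(z)=O(\varepsilon^{3/2})$. Integrating from $X\ge0$ to $\eta/\ell$, and using Step 1 at the endpoint, gives
$$|w|\le C\varepsilon+C\varepsilon\int_X^\infty(1+Y)e^{-c(Y^2-X^2)}\,dY\le C\varepsilon.$$
The case $X\le0$ is symmetric.

**Step 6: a fold.** By symmetry take $y=0$. Then $\ell=h^2$, $\sigma_0=\frac12-\frac1{4\alpha}\ge0$ and $u(0)=\sigma_0-\delta/a$. Since $q\le Ch^2$ for $x\le(R+1)\ell$, (C2) and comparison with constants give
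$$-Ch\le u\le\max(u(0),Ch)\qquad\text{on }[0,R\ell].\tag{11}$$
With (10) and the intermediate value theorem, this bounds the local distance by $Ch=C\varepsilon^{1/3}$.

*Suppose $z\ne0$ and $\sigma_0>0$.* Then $\delta=o(h^2)$, so $U'\ge-o(1)-U^2$, while $U(0)\to\infty$. By comparison, $U\ge(1+X)^{-1}-o(1)$ on $[0,R]$. Beyond $R\ell$ we have $q\ge c^2h^2$, so $u\ge c'h$ on all of $[0,\eta]$. The singular curve contains the point $(0,0)$. Hence $D_\varepsilon\ge c\varepsilon^{1/3}$.

*Suppose instead that $z=0$ or $\sigma_0=0$.* Near $x=0$, the singular curve is a Lipschitz graph $x=\xi(u)$. It lies over $u\le\sigma_0$ if $z=0$, and over $u\ge0$ if $z\ne0$.

For $R\ell\le x\le\eta$, (10) gives $|u^2-p^2|\le C\ell$. Since $(p^2)'\ge c$ and $uu_0\ge0$, it follows that $|x-\xi(u(x))|\le C\ell$.

On $[0,R\ell]$, we have $\xi\le C\ell$ at all values in its domain that are allowed by (11). So it suffices to show that $u$ stays within $O(\ell)$ of that domain.

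- If $z=0$ and $\sigma_0>0$, this follows from (11).
- If $z=0$ and $\sigma_0=0$, then $u(0)<0$ and $u(R\ell)\le0$. A positive value in between would give zeros $x'<x''$ of $u$ with $q(x')\ge0\ge q(x'')$. This is impossible, since $q$ is strictly increasing near $0$.
- If $z\ne0$ and $\sigma_0=0$, then $u(0)=O(\varepsilon)$ and $u'\ge-C-C|u|/\ell$. Gronwall's inequality gives $u\ge-C\ell$.

Thus the graph of $u$ lies within $C\ell$ of the singular curve near $0$. The reverse inclusion follows from the intermediate value theorem, since $u(0)=\sigma_0+O(\ell)$. The local distance is therefore $O(\varepsilon^{2/3})$.

The upper bounds in Steps 1, 3, 5 and 6, with the lower bounds in Steps 3, 4 and 6, give the table. ∎

## 7. Three examples

**A. Several interior layers for an open set of rates.** Let $k=1+c_1\cos2\pi Nx$ with $0<c_1<1$, and let both end capacities exceed $(1-c_1)/4$. There are $N$ wells. Take disjoint centred windows of equal length less than $1/N$.

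The $J_i$ are then equal, so the $r_i$ are equal. There are only $N-1$ shocks, so one window contains no shock. Hence no window does. Letting the length tend to $1/N$ shows that the limit has interior layers exactly at $1/N,\dots,(N-1)/N$.

**B. Coexistence for piecewise constant widths.** Let $k$ be piecewise constant with $W=\{0,1\}$, so that both $\lambda_i$ vanish. Let $x_1\le x_2$ be the first and last jumps. Suppose $d_1=d(0,x_1)$ is smaller than $d_2=d(x_2,1)$; the reverse inequality is symmetric.

Take windows as in Corollary 3(b) that contain all the jumps. The computation of (5), stopped at $x_1$, gives
$$(J_1-J_0)\Big(\frac\varepsilon a+\int_0^{x_1}\frac{\phi\chi}k\Big)=-\varepsilon\big[(\varepsilon\phi'+\gamma\phi)\chi\big](x_1).$$
The function $\varepsilon\phi'/\phi$ is negative. By (C1) and (C2), it converges boundedly to $-p(x+)$ on $[0,x_1]$. So $J_1-J_0$ has the sign of the first jump of $k$, and modulus $e^{-(2d_1+o(1))/\varepsilon}$. Likewise $|J_2-J_0|=e^{-(2d_2+o(1))/\varepsilon}$.

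By Corollary 3(b), the layer sits at $x_1$ if the corridor widens there. If it narrows there, the layer sits at the point $s$ with $d(s,1)=d_1$.

**C. A smooth corridor with no limit.** Let $\alpha=\beta=\frac34$. Start with a smooth $k$ whose minimum set consists of two interior intervals, and fix a closed interval $H$ strictly between them. Adding an arbitrarily $C^\infty$-small nonnegative function supported off $H$ can shorten either plateau enough to make the other dominant.

Do this alternately. After step $n$, choose $\varepsilon_n<1/n$ with
$$(-1)^n\int_Hu_{\varepsilon_n}>\frac12\int_Hp.$$
For fixed $\varepsilon$, the simple ground state in Lemma 7 depends continuously on $k$. So the later additions can be made small enough to preserve these inequalities and to converge in $C^\infty$. For the resulting smooth width, $\rho_\varepsilon$ has no limit in $L^1$. Thus the subsequence in Theorem 1 cannot be removed.
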